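\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ei}{e_{\infty}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title{Exponents in Group Cohomology and the Borromean Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pakianathan's theorem that, for each odd prime $p$,
some finite $p$-group has integral cohomology classes of order $p^3$, but only
in finitely many degrees. This is the theorem that disproved a conjecture of
A.~Adem. We obtain the class of order $p^3$ from the fundamental class of a
surgery on the Borromean rings, with no calculation of cohomology rings or
Bocksteins.
\end{abstract}

\section{Introduction}

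All homology and cohomology is integral unless coefficients are shown. The
letter $p$ denotes an odd prime, and $C_n$ is a cyclic group of order $n$.

The order of a finite group annihilates its cohomology in positive degrees, but
a smaller number often does so too. There are two natural ways to measure this.

\begin{defn}
For a finite group $P$, let $e(P)$ be the least positive integer that kills
$H^i(P)$ for every $i>0$. Let $\ei(P)$ be the least positive integer that kills
$H^i(P)$ for all but finitely many $i$.
\end{defn}

Adem conjectured that a prime power which is the order of a class in some
$H^i(P)$ is the order of a class in infinitely many of these groups
(see \cite{Le,Pk}). This would force $e(P)=\ei(P)$. Pakianathan \cite{Pk},
building on work with Browder \cite{BrP}, found the following counterexample.

\begin{thm}[Pakianathan]\label{thm:main}
Let $G$ be the kernel of the reduction map $SL_2(\Z/p^3)\to SL_2(\F_p)$, a
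group of order $p^6$. Then $H^4(G)$ contains an element of order $p^3$, and
$$
e(G)=p^3,\qquad \ei(G)=p^2 .
$$
\end{thm}

This group is the one called $G(\mathfrak{sl}_2)$ in \cite{Pk}; the matrix
description appears in \cite{PR}. The hard part of the theorem is the existence
of a class of order $p^3$. In \cite{Pk} it is quoted from \cite{BrP}, where the
mod $p$ cohomology ring and its Bockstein are determined and the Bockstein
spectral sequence is analyzed through Lie algebra cohomology. That method is
taken further in \cite{PR}.

Our purpose is to replace it with a count of degrees. We exhibit $G$ as the
deck group of a covering of closed $3$-manifolds. The covering has degree
$p^6$. The first homology of the cover can account for at most a factor $p^3$
of this degree, and the rest has to appear in $H_3(G)$.

The counting principle is Browder's exponent argument \cite{Br}. Its form for
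rational homology $3$-spheres, Proposition~\ref{pro:count} below, is a weak
version of a formula of Adem and Hambleton \cite[\S2]{AH}. The use of powerful
$p$-groups to control the homology of covers of a $3$-manifold occurs in
Calegari and Dunfield \cite[\S6]{CD}. What we add is a manifold for which these
ideas give Theorem~\ref{thm:main}. To bound $\ei(G)$ we use, as \cite{Pk} does,
Leary's embedding into Sylow subgroups of symmetric groups \cite{Le}, but we
read the embedding off from the projective line. No result of
\cite{BrP,Pk,PR} is used.

We first prove two general statements. The first collects well-known bounds;
part (d) is an observation of Adem (see \cite{Le}).

\begin{lem}\label{lem:basic}
Let $P$ and $Q$ be finite groups.
\begin{itemize}
\item[(a)] If $Q\le P$, then $e(P)$ divides $[P:Q]\,e(Q)$.
\item[(b)] $e(P\times Q)=\lcm(e(P),e(Q))$.
\item[(c)] $e(P\rtimes Q)$ divides $\lcm(|P|,|Q|)$.
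\item[(d)] If $Q\le P$, then $\ei(Q)$ divides $\ei(P)$.
\end{itemize}
\end{lem}

\begin{proof}
Restriction followed by transfer is multiplication by the index, which gives
(a). The split K\"unneth sequence gives (b). For (c), the retraction onto $Q$
splits $H^i(P\rtimes Q)$ as the sum of $H^i(Q)$ and the kernel of restriction
to $Q$. For $i>0$ the first summand is killed by $|Q|$, and the second by the
index $|P|$.

For (d) we use the Evens--Venkov theorem \cite{Ev}: $H^*(Q)$ is a finitely
generated module over $H^*(P)$. If it is generated in degrees at most $d$, an
integer that kills $H^i(P)$ for $i>s$ kills $H^i(Q)$ for $i>s+d$.
\end{proof}

\begin{pro}\label{pro:count}
Let $M$ be a closed connected oriented $3$-manifold, and let $N$ be the kernel
of a surjection from $\pi_1(M)$ to a group $P$ of order $p^n$. Put
$A=N/[N,N]$. If $p^kA$ is finite of order prime to $p$, where $0\le k\le n$,
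then $H^4(P)$ has an element of order $p^{n-k}$.
\end{pro}

\begin{proof}
Let $\widetilde M\to M$ be the covering with group $P$. Then
$H_1(\widetilde M)=A$ is torsion, so Poincar\'e duality gives
$H_2(\widetilde M)\cong\operatorname{Hom}(A,\Z)=0$. The spectral sequence
of the covering \cite[VII.7]{Brown},
$$
E^2_{i,j}=H_i(P;H_j(\widetilde M))\ \Longrightarrow\ H_{i+j}(M),
$$
gives a filtration $F_0\subseteq F_1\subseteq F_2\subseteq F_3=H_3(M)=\Z$
with $F_i/F_{i-1}=E^\infty_{i,3-i}$.

The group $F_0$ is the image of $H_3(\widetilde M)$. It equals $p^n\Z$, since
the covering has degree $p^n$. Next, $F_1=F_0$ because $H_2(\widetilde M)=0$.
The quotient $F_2/F_1$ is a subquotient of the $p$-group $H_2(P;A)$, which is
killed by $p^k$. Hence $p^n\Z\subseteq F_2\subseteq p^{n-k}\Z$, and
$$
\Z/F_2=E^\infty_{3,0}\subseteq H_3(P)
$$
contains an element of order $p^{n-k}$. Finally $H^4(P)\cong H_3(P)$ by
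universal coefficients.
\end{proof}

\section{The Counterexample}

From now on $G$ is the group of Theorem~\ref{thm:main}. Its elements are
matrices $1+pX$, and $X \bmod p$ runs through the space
$\mathfrak{sl}_2(\F_p)$ of matrices of trace zero. Since $p$ is odd,
multiplying out modulo $p^3$ gives
\begin{equation}\label{eq:mult}
(1+pX)^p=1+p^2X,\qquad [1+pX,\,1+pY]=1+p^2(XY-YX).
\end{equation}
So all $p$-th powers and commutators lie in the subgroup of matrices congruent
to $1$ modulo $p^2$, which is central and elementary abelian. We begin with the
upper bounds.

\begin{pro}\label{pro:upper}
We have $\ei(G)=p^2$, and $e(G)$ divides $p^3$.
\end{pro}

\begin{proof}
Consider the lines in $(\Z/p^3)^2$ spanned by vectors that are nonzero modulo
$p$. Each line in $\F_p^2$ has $p^2$ such lines above it, and $G$ permutes
these. An element of $G$ that fixes the lines through $(1,0)$, $(0,1)$ and
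$(1,1)$ is a scalar $a\equiv1 \pmod p$ with $a^2=1$, so it is the identity.
Thus $G$ embeds in a product of three symmetric groups of degree $p^2$. By
Sylow's theorem it embeds in $S\times S\times S$, where $S=C_p\wr C_p$. As $S$
has an elementary abelian subgroup of index $p$, parts (a), (b) and (d) of
Lemma~\ref{lem:basic} show that $\ei(G)$ divides $p^2$. Equality holds by (d),
because $G$ contains $C_{p^2}$ and $\ei(C_{p^2})=p^2$.

The upper triangular matrices in $G$ form a subgroup
$K\cong C_{p^2}\rtimes C_{p^2}$, and $e(K)$ divides $p^2$ by (c). Together with
the central element
$\left(\begin{smallmatrix}1&0\\p^2&1\end{smallmatrix}\right)$, it generates a
subgroup $K\times C_p$ of index $p$. By (a) and (b), $e(G)$ divides $p^3$.
\end{proof}

It remains to find a class of order $p^3$, and for this we need a manifold.
The matrices
$$
X=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
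Y=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
Z=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix}
$$
form a basis of $\mathfrak{sl}_2(\F_p)$ with $[Y,Z]=-X$, $[Z,X]=-Y$ and
$[X,Y]=Z$. Choose $x,y,z\in G$ congruent to $1+pX$, $1+pY$, $1+pZ$ modulo
$p^2$. By \eqref{eq:mult} they generate $G$ and satisfy
\begin{equation}\label{eq:rel}
[y,z]=x^{-p},\qquad [z,x]=y^{-p},\qquad [x,y]=z^{p}.
\end{equation}

Now take the usual diagram of the Borromean rings, and let $x,y,z$ also denote
the meridians of its three outer arcs. Eliminating the three inner arcs from
the Wirtinger presentation gives the familiar presentation
$$
\langle\, x,y,z \mid [x,\lambda_x],\ [y,\lambda_y],\ [z,\lambda_z]\,\rangle
$$
of the link group. Here the longitude $\lambda_x$ is a commutator of $y^{\pm1}$
and $z^{\pm1}$, and cyclically for $\lambda_y$ and $\lambda_z$. Modulo triple
commutators, the longitudes are therefore $[y,z]^{\pm1}$, $[z,x]^{\pm1}$ and
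$[x,y]^{\pm1}$.

Let $M$ be the closed oriented $3$-manifold obtained by Dehn surgery with
coefficient $p$ or $-p$ on each ring. (See \cite{Ro} for Wirtinger
presentations and surgery.) Its fundamental group is
$$
\Gamma=\langle\, x,y,z \mid \lambda_x=x^{\pm p},\ \lambda_y=y^{\pm p},\
\lambda_z=z^{\pm p}\,\rangle .
$$
We choose the three surgery signs so that, modulo triple commutators, these are
the relations \eqref{eq:rel}. Triple commutators vanish in $G$, so we get a
surjection $\Gamma\to G$. Let $N$ be its kernel and put $A=N/[N,N]$.

To bound $A$ we use the lower $p$-central series, given by $\Gamma_1=\Gamma$
and $\Gamma_{n+1}=\Gamma_n^p[\Gamma_n,\Gamma]$. We recall a standard piece of
commutator calculus, valid for any finitely generated group when $p$ is odd
(see \cite[II.1]{La} or \cite[\S3.8]{NSW}). One has
$[\Gamma_m,\Gamma_n]\subseteq\Gamma_{m+n}$, and
$$
L=\bigoplus_{n\ge1}L_n,\qquad L_n=\Gamma_n/\Gamma_{n+1},
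$$
is a graded Lie algebra over $\F_p[t]$. The bracket is induced by the
commutator, and $t\colon L_n\to L_{n+1}$ by the $p$-th power map. By the
definition of the series, $L_{n+1}=tL_n+[L_n,L_1]$.

\begin{lem}\label{lem:cover}
The group $p^3A$ is finite of order prime to $p$.
\end{lem}

\begin{proof}
The images of $x,y,z$ span $L_1$, and the relations \eqref{eq:rel} hold modulo
$\Gamma_3$. Therefore $[L_1,L_1]=tL_1$, and by induction $L_n=t^{n-1}L_1$ for
all $n$. In particular $|\Gamma/\Gamma_3|\le p^6$. Since $\Gamma_3\subseteq N$
by \eqref{eq:mult} and $|G|=p^6$, we conclude that $N=\Gamma_3$.

For $n\ge6$ we have
$$
[L_3,L_{n-3}]=[t^2L_1,\,t^{n-4}L_1]=t^{n-1}L_1=L_n .
$$
Both $\Gamma_3$ and $\Gamma_{n-3}$ lie in $N$, so this gives
$\Gamma_n\subseteq[N,N]\Gamma_{n+1}$. Hence $\Gamma_6\subseteq[N,N]\Gamma_n$
for every $n$.

The group $N$ is finitely generated, being of finite index in $\Gamma$. So
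$\Gamma/[N,N]N^{p^4}$ is a finite $p$-group, and $\Gamma_n$ maps trivially to
it for large $n$. It follows that
$$
N^{p^3}\subseteq\Gamma_6\subseteq[N,N]N^{p^4},
$$
that is, $p^3A=p^4A$. A finitely generated abelian group on which
multiplication by $p$ is onto is finite of order prime to $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cover}, Proposition~\ref{pro:count} applies to
$\pi_1(M)\to G$ with $n=6$ and $k=3$. So $H^4(G)$ has an element of order
$p^3$. Proposition~\ref{pro:upper} then gives $e(G)=p^3$ and $\ei(G)=p^2$.
\end{proof}

\begin{thebibliography}{NSW}

\bibitem[AH]{AH} A. Adem and I. Hambleton,
\emph{Free finite group actions on rational homology 3-spheres},
arXiv:1706.08109.

\bibitem[Br]{Br} W. Browder, \emph{Cohomology and group actions},
Invent. Math. \textbf{71} (1983), 599--607.

\bibitem[BrP]{BrP} W. Browder and J. Pakianathan,
\emph{Cohomology of uniformly powerful $p$-groups},
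Trans. Amer. Math. Soc. \textbf{352} (2000), 2659--2688.

\bibitem[Bro]{Brown} K. S. Brown, \emph{Cohomology of Groups},
Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[CD]{CD} F. Calegari and N. M. Dunfield,
\emph{Automorphic forms and rational homology 3-spheres},
Geom. Topol. \textbf{10} (2006), 295--329.

\bibitem[Ev]{Ev} L. Evens, \emph{The cohomology ring of a finite group},
Trans. Amer. Math. Soc. \textbf{101} (1961), 224--239.

\bibitem[La]{La} M. Lazard, \emph{Groupes analytiques $p$-adiques},
Publ. Math. IH\'ES \textbf{26} (1965).

\bibitem[Le]{Le} I. J. Leary,
\emph{A bound on the exponent of the cohomology of $BC$-bundles},
arXiv:0711.5007.

\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt and K. Wingberg,
\emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

\bibitem[Pk]{Pk} J. Pakianathan,
\emph{Exponents and the cohomology of finite groups},
Proc. Amer. Math. Soc. \textbf{128} (2000), 1893--1897.

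\bibitem[PR]{PR} J. Pakianathan and N. F. Rogers,
\emph{Lie algebras and higher torsion in $p$-groups}, arXiv:1007.2683.

\bibitem[Ro]{Ro} D. Rolfsen, \emph{Knots and Links}, Publish or Perish, 1976.

\end{thebibliography}

\end{document}
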